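\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\mathbf e}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjectures}[lemma]{Conjectures}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Bernoulli moments and Newton polyhedra]
{Bernoulli moments of spectral numbers and thick Newton polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\'elivet and Hertling conjectured that the Bernoulli moments
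$\Gamma^{Ber}_{2k}$ of the spectrum of an isolated hypersurface
singularity have the sign $(-1)^k$. We prove their weak conjecture for
all $k$, and their strong conjecture for all $k\geq2$, for two classes of
Newton nondegenerate singularities. The first consists of the surface
singularities whose Newton polyhedron is thick enough. The second
consists, in any dimension, of those whose polyhedron is a multiple
$M\Delta$, with $M$ above a bound independent of $\Delta$. For a general
polyhedron of thickness $m$ in dimension $n\geq3$ the signs alternate up
to $k$ of order $m^{1/q}$, where $q=2\lfloor (n-1)/2\rfloor$, and this
order is optimal. For arbitrary singularities the signs are correct
from an index of order $\mu$ on. This is optimal too.
\end{abstract}

\maketitle
\tableofcontents

\section{Conjectures and results}\label{c1}

\noindent
Let $f:(\C^{n+1},0)\to(\C,0)$, $n\geq1$, have an isolated singularity
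with Milnor number $\mu$. Its spectral numbers
$\alpha_1\leq\dots\leq\alpha_\mu$ lie in $(-1,n)$ and are symmetric about
$\frac{n-1}{2}$ \cite{St1}. For a real parameter $\nu$, the
\emph{Bernoulli moments} of \cite{BH} are given by
\begin{align}
V_f&=\sum_{j=1}^\mu e^{t(\alpha_j-\frac{n-1}{2})},\nonumber\\
\sum_{k=0}^\infty\Gamma_{2k}^{Ber}(f,\nu)\frac{t^{2k}}{(2k)!}
&=V_f\cdot\left(\frac{t/2}{\sinh(t/2)}\right)^\nu.\label{1.1}
\end{align}

\begin{conjectures}[Br\'elivet and Hertling \cite{BH}]\label{t1.1}
For all $k\geq0$,
\begin{align}
(-1)^k\Gamma_{2k}^{Ber}(f,n+1)&>0,\tag{W}\\
(-1)^k\Gamma_{2k}^{Ber}(f,\alpha_\mu-\alpha_1)&\geq0.\tag{S}
\end{align}
\end{conjectures}

The case $k=0$ is trivial. The main theorem of \cite{BH} gives (S) for
quasihomogeneous and hyperbolic singularities, and (W) for irreducible
curves. It also shows that both conjectures pass to Thom--Sebastiani sums,
and that for fixed $f$ and $\nu>0$ the sign is correct for large $k$.
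The case $k=1$ of (S) is Hertling's variance conjecture \cite{He}.
Br\'elivet proved it for curves \cite{Br}. Becerra, Katzarkov and
Lupercio recently disproved it for $n\geq3$ \cite{BKL1}\cite{BKL2}.

This paper treats all $k$ at once for singularities with large Newton
polyhedra. The closest earlier results concern the multiples $M\Delta$
of a fixed polyhedron as $M\to\infty$. Almir\'on and Schulze \cite{AS}
showed that the spectrum tends to K.~Saito's continuous distribution.
This means that $\Gamma^{Ber}_{2k}(f,n+1)/\mu\to0$ for $k\geq1$, but it
gives no sign. In the same limit, Kerner and N\'emethi \cite{KN} proved
a Durfee-type bound, and Eriksson and Freixas i Montplet \cite{EF} proved
a bound for the spectral genus. The estimates below are uniform both in
the polyhedron and in $k$.

Suppose that the Newton polyhedron $\Delta$ of $f$ is convenient, that is,
it meets all coordinate axes. Each compact facet $\sigma$ lies in a
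hyperplane $w_\sigma\cdot x=1$ with positive weights $w_{\sigma,i}$.
The Newton function on $\R_{\geq0}^{n+1}$ is
$h(x)=\min_\sigma w_\sigma\cdot x$.

\begin{definition}\label{t1.2}
a) The \emph{thickness} of $\Delta$ is $m=1/\max_{\sigma,i}w_{\sigma,i}$.
It is the least distance from $0$ at which the hyperplane of a compact
facet meets a coordinate axis.

b) A compact face has \emph{height one} if $h$ is integral on the lattice
points of the cone over it. Let $p$ be the largest dimension of such a
face, and $p=0$ if there is none. Put
\[
q_n=2\left\lfloor\frac{n-1}{2}\right\rfloor,\qquad q=\min(p,q_n).
\]

c) Let $u_1$ be $n!$ times the total $n$-dimensional volume of
$\{h\leq1\}$ in the coordinate hyperplanes. Let $\delta$ be the difference
between $\mu$ and the Newton number of $\Delta$. By \cite{Ko},
$\delta\geq0$, and $\delta=0$ if $f$ is Newton nondegenerate.
\end{definition}

\begin{theorem}\label{t1.3}
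For each $n\geq1$ there is a constant $c>0$ with the following property.
Let $f$ be an isolated singularity with convenient Newton polyhedron,
and let $k\geq1$ satisfy
\begin{equation}\label{1.2}
k^q\leq c\,m\qquad\text{and}\qquad \delta\,k^{n-1}\leq c\,u_1.
\end{equation}
Then {\rm(W)} holds for this $k$. If $k\geq2$, then {\rm(S)} holds for
this $k$, with strict inequality.
\end{theorem}

For nondegenerate $f$ the second condition in \eqref{1.2} is empty, and
for $q=0$ the first does not involve $k$. We have $q_1=q_2=0$. Every
compact facet has a vertex with $x_i\geq1$, so $m\geq1$ always. Hence a
multiple $M\Delta$ with integral $M\geq2$ has thickness at least $M$. It
has no face of height one, since its Newton function takes the value $1/M$
at the vertices of $\Delta$. This gives the following.

\begin{corollary}\label{t1.4}
There are constants $m_0(n)$ such that {\rm(W)} holds for all $k$, and
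{\rm(S)} holds for all $k\geq2$, for the following convenient Newton
nondegenerate singularities:

a) all curve and surface singularities of thickness at least $m_0(n)$;

b) in any dimension, all those with Newton polyhedron $M\Delta$, where
$\Delta$ is any convenient Newton polyhedron and $M\geq m_0(n)$ is an
integer.
\end{corollary}

Part b) applies to $g(x_0^M,\dots,x_n^M)$ for every convenient
nondegenerate $g$. Part a) does not extend to $n\geq3$, and the range
$k\leq c\,m^{1/q_n}$ cannot be enlarged beyond a constant factor.

\begin{theorem}\label{t1.5}
Let $n\geq3$. There are $c,C>0$ such that for every large integer $d$ there
is a convenient Newton nondegenerate singularity with $d\leq m\leq d+1$
for which both {\rm(W)} and {\rm(S)} fail for all $k$ with
\[
C\,d^{1/q_n}\leq k\leq c\,d.
\]
\end{theorem}

The last result determines the order of the bound in
\cite[Theorem 1.3 f)]{BH}. It needs no hypothesis on the Newton polyhedron.

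\begin{theorem}\label{t1.6}
a) For each $n$ and $\nu>0$ there is a constant $C$ such that every
isolated singularity satisfies $(-1)^k\Gamma^{Ber}_{2k}(f,\nu)>0$ for all
$k\geq C\mu$.

b) For $n\geq2$ and $\nu>1$ there are $k_0$, $c>0$ and singularities with
$\mu\to\infty$ such that $(-1)^k\Gamma^{Ber}_{2k}(f,\nu)<0$ for all $k$ with
$k_0\leq k\leq c\mu$. For $n=2$ and $\nu=3$ one can take $k_0=3$ and
thickness tending to infinity.
\end{theorem}

By b), nondegeneracy cannot be dropped from corollary \ref{t1.4} a).

Chapter \ref{c2} contains an estimate for Taylor coefficients and the
proof of theorem \ref{t1.6} a). In chapter \ref{c3} the series \eqref{1.1}
is written in terms of lattice sums, which are compared with integrals.
Chapter \ref{c4} studies their pole at $t=2\pi i$. Its order is governed
by the faces of height one. By concavity of $h$, the coefficient of the
highest possible order has the sign $(-1)^n$ or vanishes. This is the
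origin of the parity in $q_n$. (For the variance, a dependence on the
parity of $n$ was observed in \cite{BKL2}.) Theorem \ref{t1.3} is proved in
chapter \ref{c5}. Theorems \ref{t1.5} and \ref{t1.6} b) are proved in
chapter \ref{c6}.

\begin{remarks}\label{t1.7}
i) We expect (W) to hold for all nondegenerate surface singularities, but
we have not been able to remove the bound on the thickness. The constants
in our proofs are effective, but we have not computed them.

ii) The method does not decide the case $k=1$ of (S), see remark
\ref{t5.2}. We also leave open whether (W) holds for $k=2$ for all
singularities.
\end{remarks}

\section{Taylor coefficients}\label{c2}

\noindent
From now on $N=n+1$. The letters $c,C$ denote positive constants, which may
change from line to line. They, and the constants in $O(\cdot)$, depend
only on $n$ unless stated otherwise. In the proof of theorem \ref{t1.6}
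they may also depend on $\nu$.

We regard even functions of $t$ as functions of $z=-t^2/4\pi^2$, and we
write $[z^k]$ for the $k$-th Taylor coefficient at $0$. Put
\begin{align}
S&=\frac{\sinh(t/2)}{t/2}=\prod_{l\geq1}\Big(1-\frac{z}{l^2}\Big)
=(1-z)S_1,\nonumber\\
\gamma&=\frac t2\coth\frac t2=1+2z\frac{S'}{S}
=1-2\sum_{k\geq1}\zeta(2k)z^k,\label{2.1}
\end{align}
where $'$ denotes $d/dz$. In $|z|<4$ the function $S_1$ has no zero and
$-(1-z)\gamma$ is holomorphic. Their values at $z=1$ are $\frac12$ and $2$.
By \eqref{1.1},
\begin{equation}\label{2.2}
[z^k]\,V_fS^{-\nu}=\frac{(2\pi)^{2k}}{(2k)!}\,(-1)^k\Gamma^{Ber}_{2k}(f,\nu).
\end{equation}
A'Campo's theorem \cite{AC} says that the monodromy has trace
$(-1)^{n-1}$. As observed in \cite{BH}, this means
\begin{equation}\label{2.3}
V_f=1\qquad\text{at }z=1.
\end{equation}

For $W$ holomorphic near the disc $|z|\leq2$, let $\|W\|$ be the maximum
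of $|W|$ on this disc. Put $b_k(\beta)=[z^k](1-z)^{-\beta}$. The following
lemma is a uniform version of Darboux's classical method.

\begin{lemma}\label{t2.1}
Let $k\geq1$. Uniformly for $\beta$ in a bounded subset of $\R$,
\begin{align}
[z^k](1-z)^{-\beta}W&=O(\|W\|k^{\beta-1}),\label{2.4}\\
[z^k](1-z)^{-\beta}W&=W(1)\,b_k(\beta)+O(\|W\|k^{\beta-2}).\label{2.5}
\end{align}
Uniformly for $\beta$ in a compact subset of $\R_{>0}$,
$b_k(\beta)\geq ck^{\beta-1}$.
\end{lemma}

\noindent{\bf Proof:}
The product $b_k(\beta)=\prod_{l=1}^k(1+\frac{\beta-1}{l})$ gives the last
statement. It also gives, for $0\leq l\leq k$,
\[
|b_{k-l}(\beta)|\leq C(k-l+1)^{\beta-1}\leq Ck^{\beta-1}(l+1)^{|\beta-1|}.
\]
As $|[z^l]W|\leq2^{-l}\|W\|$, this implies \eqref{2.4}. For \eqref{2.5}
write $W=W(1)+(1-z)W_1$ with $\|W_1\|\leq2\|W\|$, and apply \eqref{2.4}
to the second summand. \hfill$\qed$

\bigskip
\noindent{\bf Proof of theorem \ref{t1.6} a):}
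The function $W=V_fS_1^{-\nu}$ satisfies $\|W\|\leq C\mu$, and $W(1)=2^\nu$
by \eqref{2.3}. So \eqref{2.5} gives
$[z^k]V_fS^{-\nu}\geq ck^{\nu-1}-C\mu k^{\nu-2}$. \hfill$\qed$

\bigskip
This part also follows from N\"orlund's asymptotic formula for the
generalized Bernoulli polynomials, with the error term quoted in
\cite[chapter 3]{BH}.

\section{Newton polyhedra}\label{c3}

\noindent
In this chapter and the next, $f$ is convenient and Newton nondegenerate.
The sets $I,J$ range over the subsets of $[N]=\{0,\dots,n\}$, and $\ee_i$
are the standard basis vectors. Put $T=e^{-t}$ and
$P_I=\sum_{a\in\N^I}T^{h(a)}$ for $\Re t>0$, where $0\in\N$.

We use Steenbrink's formula \cite[(5.7)]{St1}, which gives the spectrum by
a theorem of M.~Saito \cite{SM} and Varchenko and Khovanskii \cite{VK}.
Collecting the faces with the same smallest coordinate subspace, it reads
\begin{equation}\label{3.1}
\sum_{j=1}^\mu T^{\alpha_j+1}=\sum_I(-1)^{N-|I|}(1-T)^{|I|}P_I.
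\end{equation}
Multiplication by $t^N(1-T)^{-N}$ gives
\begin{equation}\label{3.2}
V_fS^{-N}=\sum_I\Big(\frac{-t}{1-T}\Big)^{N-|I|}t^{|I|}P_I.
\end{equation}
For $a\in\N^J$ let $o(a)$ be the number of $i\in J$ with $a_i=0$. Define
\[
G_J=t^{|J|}\sum_{a\in\N^J}2^{-o(a)}T^{h(a)},\qquad G_\emptyset=1.
\]
Then $t^{|I|}P_I=\sum_{J\subset I}(t/2)^{|I|-|J|}G_J$. Since
$\frac t2-\frac{t}{1-T}=-\gamma$, we obtain
\begin{equation}\label{3.3}
V_fS^{-N}=\sum_J(-\gamma)^{N-|J|}G_J.
\end{equation}

Assume from now on that $m>1$. The restriction $f_I$ of $f$ to a
coordinate subspace is then again a convenient nondegenerate singularity,
with Newton function the restriction of $h$. We apply \eqref{3.3} to all
$f_I$ and invert. With $V_{f_\emptyset}=1$ the result is
\begin{equation}\label{3.4}
S^{|J|}G_J=\sum_{I\subset J}\cosh(t/2)^{|J|-|I|}\,V_{f_I}.
\end{equation}
The right hand side is an even entire function of $t$, bounded on vertical
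strips. So $G_J$ is a meromorphic function of $z$, and its only possible
pole in $|z|<4$ is at $z=1$.

The corresponding integrals are
\[
v_J=\int_{\R^J_{\geq0}}e^{-h}\,dx=|J|!\operatorname{vol}_J\{h\leq1\},
\qquad u_j=\sum_{|J|=N-j}v_J,
\]
with $v_\emptyset=1$. For $j=1$ this agrees with definition \ref{t1.2}.

\begin{lemma}\label{t3.1}
a) $u_{j+1}\leq Nu_j/m$ for $0\leq j<N$.

b) If $m>N$, then $\alpha_1+1=h(1,\dots,1)\leq u_1/u_0$.
\end{lemma}

\noindent{\bf Proof:}
a) The inequality $h(x+s\ee_i)\leq h(x)+s/m$ for $s\geq0$ gives
$v_J\geq m\,v_{J\setminus i}$ for $i\in J$. Sum over $J$ and $i$.

b) In exponents less than $1$, the right hand side of \eqref{3.1} agrees
with $\sum_{a\in\Z_{>0}^N}T^{h(a)}$. Since $h$ is increasing and
$h(1,\dots,1)\leq N/m<1$, the equality follows. Almost everywhere
$\sum_i\partial_ih=w_\sigma\cdot(1,\dots,1)$ for some $\sigma$. Therefore
\[
u_1=\int_{\R^N_{\geq0}}\sum_i\partial_ih\;e^{-h}\,dx\geq h(1,\dots,1)\,u_0.
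\eqno\qed
\]

The next estimate is the source of the uniformity in $\Delta$.

\begin{proposition}\label{t3.2}
For every $J$,
\[
\big\|S^{|J|}(G_J-v_J)\big\|\leq\frac Cm\sum_{i\in J}v_{J\setminus i}.
\]
\end{proposition}

\noindent{\bf Proof:}
Put $B=\frac1m\sum_{i\in J}v_{J\setminus i}$. The proof has two steps.

{\bf (I)} Let $\Re t\geq1$. Fix $i\in J$ and $x\in\R_{\geq0}^{J\setminus i}$,
and put $\eta(s)=h(x+s\ee_i)$ and $\phi(s)=e^{-t\eta(s)}$. The function
$\eta$ is concave and piecewise linear with slopes in $(0,1/m]$. So the
jumps of $d\eta/ds$ add up to at most $1/m$ in absolute value, and the total
variation of $d\phi/ds$ on $(0,\infty)$ is at most
\[
\frac{|t|}{m}e^{-\eta(0)}
+|t|^2\int_0^\infty\Big(\frac{d\eta}{ds}\Big)^2e^{-\eta}\,ds
\leq\frac{2|t|^2}{m}e^{-h(x)}.
\]
The error in the trapezoidal rule is at most $\frac18$ of this total
variation. Thus
\[
\Big|\tfrac12\phi(0)+\sum_{s\geq1}\phi(s)-\int_0^\infty\phi\,ds\Big|
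\leq\frac{|t|^2}{4m}e^{-h(x)}.
\]
In $G_J$ we now replace the sums by integrals, one coordinate after the
other. In step $i$ we have to sum $e^{-h}$ over some of the coordinates in
$J\setminus i$ and to integrate it over the others. The result is at most
$e^Nv_{J\setminus i}$, because $h$ varies by at most $N$ on a unit cube.
By homogeneity $t^{|J|}\int_{\R^J_{\geq0}}e^{-th}dx=v_J$. Hence
\begin{equation}\label{3.5}
|G_J-v_J|\leq C|t|^{|J|+2}B\qquad\text{for }\Re t\geq1.
\end{equation}

{\bf (II)} By \eqref{3.4}, $E=S^{|J|}(G_J-v_J)$ is an even entire function
of $t$, bounded on the strip $|\Re t|\leq1$. On the two boundary lines
$|S|\leq C/|t|$ and $|t|\leq|t+2|$, so \eqref{3.5} gives
$|E|\leq C|t+2|^2B$ there. By the Phragm\'en--Lindel\"of principle, applied
to $E/(t+2)^2$, this bound holds in the whole strip. Together with
\eqref{3.5} and evenness it gives $|E|\leq CB$ for $|z|\leq2$.
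\hfill$\qed$

\section{The first pole}\label{c4}

\noindent
We put $t=2\pi i+s$ and let $s\to0$ through positive values. Then
$1-z\sim is/\pi$. In this chapter the constants in $O(\cdot)$ may depend
on all data except $s$.

\begin{lemma}\label{t4.1}
Let $Q\subset\R^N$ be a rational polyhedron with recession cone $R$. Let
$w$ be a rational linear form which is positive on $R\setminus\{0\}$. Let
$r$ be the largest dimension of a face of $R$ on whose lattice points $w$
is integral. Then
\[
\sum_{a\in Q\cap\Z^N}e^{-tw(a)}=O(s^{-r}).
\]
\end{lemma}

\noindent{\bf Proof:}
We use induction on $\dim R$. If $r=\dim R$, it suffices to take absolute
values. Otherwise choose $b\in R\cap\Z^N$ with $w(b)\notin\Z$. Multiplying
the sum by $1-e^{-tw(b)}$, which has a nonzero limit, gives the sum over
$Q\setminus(Q+b)$.

Let $Q$ be defined by inequalities $\lambda_i\geq c_i$ with integral
coefficients. Sort the lattice points of $Q\setminus(Q+b)$ by the first
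index $i$ with $\lambda_i\leq c_i+\lambda_i(b)-1$. Only indices with
$\lambda_i(b)>0$ occur. Each nonempty class is the set of lattice points
of a rational polyhedron with recession cone $R\cap\{\lambda_i=0\}$. This
is a proper face of $R$, so the induction hypothesis applies.
\hfill$\qed$

\begin{proposition}\label{t4.2}
a) For $J\neq\emptyset$, the order of the pole of $G_J$ at $z=1$ is at
most $\min(p+1,|J|-1)$.

b) We have
\begin{align}
\lim_{z\to1}(1-z)^nG_{[N]}&=(-2)^n\pi\Lambda,\nonumber\\
\Lambda&=\sum_Fv_F\big(\cot\pi w(g)-\cot\pi w'(g)\big).\label{4.1}
\end{align}
Here $F$ runs through the cones over the $(n-1)$-dimensional faces of
height one, and $v_F=\int_Fe^{-h}$ for the lattice measure on $F$. The forms
$w,w'$ belong to the two compact facets containing the face, and $g$ is a
lattice vector at lattice distance one from $\R F$, on the side of $w$.

c) Each summand in \eqref{4.1} is nonnegative.
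\end{proposition}

\noindent{\bf Proof:}
All weights lie in $(0,1)$. So no $w_\sigma$ is integral on the lattice
points of a nonzero coordinate subspace. We use this fact repeatedly.

a) By inclusion and exclusion, $t^{-|J|}G_J$ is a linear combination of
the sums of $T^{h(a)}$ over the closed cones over the compact faces in
$\R^J$ and over $\{0\}$. A cone over a face of height one has dimension at
most $p+1$. If it lies in $\R^J$, its dimension is less than $|J|$. Now
apply lemma \ref{t4.1}.

b) and c) Subdivide the fan of cones over the compact faces into
unimodular cones. For a maximal cone with generators $g_0,\dots,g_n$
consider the product
\[
\prod_{j=0}^n\tfrac12\coth\frac{t\,h(g_j)}2.
\]
It is the sum of $T^{h(a)}$ over the cone, with weight $1$ in the interior
and weight $\frac12$ in the relative interiors of the facets. Hence the sum
of these products differs from $t^{-N}G_{[N]}$ only by contributions of
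cones of dimension at most $n-1$. These are $O(s^{1-n})$.

The $j$-th factor is $1/(s\,h(g_j))+O(s)$ if $h(g_j)\in\Z$, and
$\frac1{2i}\cot\pi h(g_j)+O(s)$ otherwise. Not all $h(g_j)$ are integers.
So the terms of order $s^{-n}$ come from the $n$-dimensional cones $F$ of
the subdivision on whose generators $h$ is integral. Such an $F$ does not
lie in a coordinate hyperplane. It therefore lies in two maximal cones,
with additional generators $g,g'$ and linear forms $w,w'$. As $g+g'$ is in
the lattice of $F$, we have $w'(g')\equiv-w'(g)\bmod\Z$. Thus $F$ contributes
\[
\frac{v_F}{2i\,s^n}\big(\cot\pi w(g)-\cot\pi w'(g)\big).
\]
This vanishes if $w=w'$. The cotangents depend only on $g$ modulo the
lattice of $F$, so the remaining cones can be grouped according to the
faces of $\Delta$. Formula \eqref{4.1} follows, because
$(2\pi i)^{n+1}(i/\pi)^n/(2i)=(-2)^n\pi$.

Finally $w(g)=h(g)\leq w'(g)$. If the interval $[w(g),w'(g)]$ contained an
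integer, some convex combination of $w$ and $w'$ would be integral on a
basis of $\Z^N$. This is impossible, since its coefficients lie in $(0,1)$.
So $\cot\pi x$ is decreasing on this interval, which proves c).
\hfill$\qed$

\section{Thick Newton polyhedra}\label{c5}

\noindent
Let $f$ be convenient and nondegenerate with $m\geq4N$. We write
$\nu=N-\eps$ and allow any $\eps$ with
\begin{equation}\label{5.1}
0\leq\eps\leq 2u_1/u_0.
\end{equation}
By lemma \ref{t3.1} a), $\eps\leq2N/m\leq\frac12$. Conjecture (W) concerns
$\eps=0$. Conjecture (S) concerns $\eps=2(\alpha_1+1)$, which satisfies
\eqref{5.1} by lemma \ref{t3.1} b).

Put $R_j=\sum_{|J|=N-j}(G_J-v_J)$ for $0\leq j\leq n$. By \eqref{3.3},
\begin{equation}\label{5.2}
V_fS^{-\nu}=\sum_{j=0}^Nu_j(-\gamma)^jS^\eps+\sum_{j=0}^n(-\gamma)^jR_jS^\eps.
\end{equation}
Suppose that $R_j$ has a pole of order at most $r\leq N$ at $z=1$. Then
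proposition \ref{t3.2} and the maximum principle give
\begin{equation}\label{5.3}
\|(1-z)^rR_j\|\leq Cu_{j+1}/m.
\end{equation}

\begin{proposition}\label{t5.1}
Let $k\geq2$, or let $k=1$ and $\eps=0$. If $m\geq C$, then
\[
[z^k]V_fS^{-\nu}\geq\Big(c-C\frac{k^q}{m}\Big)k^{-\eps}\,\Sigma_k,
\qquad\text{where }\Sigma_k=\sum_{j=1}^Nu_jk^{j-1}.
\]
\end{proposition}

\noindent{\bf Proof:}
We estimate the terms of \eqref{5.2} in three groups.

{\bf (A)} \emph{The terms with $u_0$ and $u_1$.}
Put $A_k=[z^k](1-\gamma)S^\eps$. By \eqref{2.1},
$2z(S^\eps)'=-\eps(1-\gamma)S^\eps$. So $[z^k]S^\eps=-\eps A_k/2k$, and
\begin{equation}\label{5.4}
[z^k](u_0-u_1\gamma)S^\eps=A_k\Big(u_1-\frac{\eps(u_0-u_1)}{2k}\Big).
\end{equation}
By \eqref{5.1} and the assumption on $k$, the bracket is at least $u_1/2$.

To bound $A_k$ from below, write $1-\gamma=\frac{2z}{1-z}+U$. The coefficients
$U_l$ of $U$ satisfy $0\leq U_l\leq C4^{-l}$. Since
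$\|S_1^\eps-1\|\leq C\eps$, \eqref{2.4} gives
\[
A_k=2b_{k-1}(1-\eps)+[z^k]U(1-z)^\eps+O(\eps k^{-\eps}).
\]
The first summand is at least $ck^{-\eps}$. For $l\geq1$ the $l$-th
coefficient of $(1-z)^\eps$ lies in $[-\eps/l,0]$. So the second summand is
at least $-\eps\sum_{l=1}^kU_{k-l}/l\geq-C\eps/k$. For $m\geq C$ the number
$\eps$ is small, and we get $A_k\geq ck^{-\eps}$. Thus \eqref{5.4} is at least
$cu_1k^{-\eps}$.

{\bf (B)} \emph{The terms with $u_j$, $j\geq2$.}
We have $(-\gamma)^jS^\eps=(1-z)^{\eps-j}W$ with $\|W\|\leq C$ and
$W(1)=2^{j-\eps}$. By \eqref{2.5} and lemma \ref{t3.1} a),
\[
[z^k]u_j(-\gamma)^jS^\eps\geq
k^{-\eps}\Big(cu_jk^{j-1}-\frac Cm u_{j-1}k^{j-2}\Big).
\]
So (A) and (B) together contribute at least $(c-C/m)k^{-\eps}\Sigma_k$.

{\bf (C)} \emph{The terms with $R_j$.}
If $R_j$ has a pole of order at most $q+1$, then \eqref{5.3} and
\eqref{2.4} give
\[
\big|[z^k](-\gamma)^jR_jS^\eps\big|\leq\frac Cm u_{j+1}k^{j+q-\eps}
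\leq C\frac{k^q}{m}k^{-\eps}\Sigma_k.
\]
By proposition \ref{t4.2} a), this covers all cases except one: $j=0$, $n$
is even, and $q=n-2<p$. In that case $R_0S^\eps=(1-z)^{\eps-n}W$ with
$\|W\|\leq Cu_1/m$. As $n$ is even, proposition \ref{t4.2} b) and c) give
$W(1)\geq0$. So \eqref{2.5} shows
\[
[z^k]R_0S^\eps\geq-\frac Cm u_1k^{n-2-\eps}
\geq-C\frac{k^q}{m}k^{-\eps}\Sigma_k.\eqno\qed
\]

\bigskip
\noindent{\bf Proof of theorem \ref{t1.3}:}
If the constant in \eqref{1.2} is small, then $m$ is large. For
nondegenerate $f$ the theorem follows from proposition \ref{t5.1} and
\eqref{2.2}.

For general $f$, add a small generic polynomial supported on the compact
faces of $\Delta$. This deforms $f$ into a nondegenerate singularity
$\tilde f$ with the same polyhedron and with Milnor number $\mu-\delta$
\cite{Ko}. By the semicontinuity of the spectrum \cite{St2}, each interval
$(\beta,\beta+1]$ contains at least as many spectral numbers of $f$ as of
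$\tilde f$. Summing over integral translates of such an interval, we see
that for all $\beta$
\[
0\leq\#\{j\mid\alpha_j(f)\leq\beta\}-\#\{j\mid\alpha_j(\tilde f)\leq\beta\}
\leq\delta.
\]
In particular $\alpha_1(f)\leq\alpha_1(\tilde f)$, so that
$\eps=2(\alpha_1(f)+1)$ still satisfies \eqref{5.1}. Integration by parts
gives $\|V_f-V_{\tilde f}\|\leq C\delta$. By \eqref{2.3} this difference
vanishes at $z=1$. Hence \eqref{2.5} yields
\[
[z^k](V_f-V_{\tilde f})S^{-\nu}=O(\delta k^{n-1-\eps}).
\]
On the other hand $[z^k]V_{\tilde f}S^{-\nu}\geq cu_1k^{-\eps}$ by
proposition \ref{t5.1}. Under \eqref{1.2}, with a small enough constant,
the sum of the two is positive. \hfill$\qed$

\begin{remark}\label{t5.2}
For fixed $k\geq1$ we have $A_k=2\zeta(2k)+O(\eps)$, and the groups (B) and
(C) are $O(u_1/m)$. So for nondegenerate $f$,
\[
(-1)^k\Gamma_{2k}^{Ber}(f,N-\eps)
=|B_{2k}|\Big(u_1-\frac{\eps u_0}{2k}\Big)+O\Big(\frac{u_1}{m}\Big),
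\]
where $B_{2k}$ is the Bernoulli number and the constant depends on $n$ and
$k$. For $k=1$ and $\eps=2(\alpha_1+1)$ the main term can vanish. It does so
for quasihomogeneous singularities. This is why the variance conjecture is
not covered by theorem \ref{t1.3}.
\end{remark}

\section{Examples}\label{c6}

\noindent{\bf Proof of theorem \ref{t1.5}:}
First let $n\geq3$ be odd. Let $f_d$ be a nondegenerate singularity with
the same Newton polyhedron as
\[
\sum_{i=1}^nx_i^{d+1}+x_0\sum_{i=1}^nx_i^d+x_0^{2d}.
\]
For $d\geq2$ there are two compact facets, with weights
\[
w=\Big(\frac1{d+1},\dots,\frac1{d+1}\Big),\qquad
w'=\Big(\frac1{2d},\frac{2d-1}{2d^2},\dots,\frac{2d-1}{2d^2}\Big).
\]
So $d\leq m\leq d+1$. The cones over the two facets meet in
$F=\{x_1+\dots+x_n=d\,x_0\}$. There $h=x_0$, so the common face has height
one, and $v_F=d^{n-1}$. With $g=\ee_1$, formula \eqref{4.1} gives
\[
\Lambda=d^{n-1}\Big(\cot\frac{\pi}{d+1}-\cot\frac{\pi(2d-1)}{2d^2}\Big)
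=d^{n-1}\Big(\frac1{2\pi}+O\Big(\frac1d\Big)\Big).
\]
Since $q_n+1=n$ is odd, we obtain for large $d$:
\begin{equation}\label{6.1}
\begin{gathered}
W=(1-z)^{q_n+1}R_0\ \text{ is holomorphic at }z=1,\\
W(1)\leq-c\,d^{n-1}.
\end{gathered}
\end{equation}

For even $n\geq4$, take the example in one variable less and add $x_n^d$.
Then $m=d$. The function $G_{[N]}$ is multiplied by
$\frac t2\coth\frac t{2d}$, which has the value $\pi\cot(\pi/d)\sim d$ at
$z=1$. As $q_n=q_{n-1}$, \eqref{6.1} holds again.

In both cases all weights are at least $1/2d$, so $u_j\leq Cd^{N-j}$.
Let $\eps$ satisfy \eqref{5.1}, let $1\leq k\leq d$, and consider the $k$-th
coefficient of \eqref{5.2}.
\begin{itemize}
\item By \eqref{5.4} and \eqref{2.4}, the first sum contributes
$O(k^{-\eps}\Sigma_k)=O(k^{-\eps}d^n)$.
\item For $j\geq1$ the function $(-\gamma)^jR_j$ has a pole of order at most
$n$. By \eqref{5.3} and \eqref{2.4} it contributes $O(d^{n-2}k^{n-1-\eps})$.
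\item By \eqref{5.3}, $\|W\|\leq Cd^{n-1}$ in \eqref{6.1}. So \eqref{2.5}
applies to the term with $R_0$.
\end{itemize}
Altogether
\[
k^\eps\,[z^k]V_fS^{-\nu}\leq-c\,d^{n-1}k^{q_n}
+C\big(d^n+d^{n-1}k^{q_n-1}+d^{n-2}k^{n-1}\big).
\]
Since $n-1\leq q_n+1$, the right hand side is negative if $d/k^{q_n}$, $1/k$
and $k/d$ are all small enough. This is the range in the theorem. It
applies to the values of $\eps$ in both (W) and (S). \hfill$\qed$

\bigskip
\noindent{\bf Proof of theorem \ref{t1.6} b):}
Adding a square of a new variable does not change $V_f$, by the
Thom--Sebastiani formula \cite{SchS}. So it suffices to treat $n=2$. Take
\[
f=P^2+Q
\]
with generic forms $P$ and $Q$ of degrees $2d$ and $5d$ in three variables.
Its thickness is $4d$. The function
\[
\hat f=f-(y-P)^2=Q+2yP-y^2
\]
is convenient and nondegenerate in four variables. So $f$ has an isolated
singularity, and $V_f=V_{\hat f}$. On a monomial of degree $sd$ in the
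first three variables and of degree $j$ in $y$, the Newton function of
$\hat f$ has the value
\[
h(s,j)=\min\Big(\frac s4+\frac j2,\ \frac s5+\frac{3j}5\Big).
\]
The two expressions agree for $s=2j$.

Fix a real $t>0$, divide \eqref{3.2} for $\hat f$ by $d^3$, and let
$d\to\infty$. Only the two sets $I$ which contain the first three variables
contribute. Their Riemann sums converge to integrals, and
\[
t^3\int_0^\infty\frac{s^2}2T^{h(s,j)}\,ds
=64\,T^{j/2}+T^j(61+18jt+2j^2t^2).
\]
For $j=0$ this is $125$. Hence
\begin{align*}
\lim_{d\to\infty}\frac{V_fS^{-4}}{d^3}
&=t\sum_{j\geq0}\Big(64\,T^{j/2}+T^j(61+18jt+2j^2t^2)\Big)-\frac{125\,t}{1-T}\\
&=64S^{-1}+18S^{-2}+4\cosh(t/2)S^{-3}.
\end{align*}
As $\mu\leq V_f(t)$ for real $t$, the entire functions $V_f/d^3$ are locally
uniformly bounded. By Vitali's theorem they converge locally uniformly to
\[
V_\infty=64S^3+18S^2+4S\cosh(t/2).
\]
In particular $\mu\sim86\,d^3$. The difference $V_f-d^3V_\infty$ has norm
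$o(d^3)$, and by \eqref{2.3} it has the value $1$ at $z=1$. So \eqref{2.5}
gives, uniformly in $k\geq1$,
\begin{equation}\label{6.2}
[z^k]V_fS^{-\nu}=d^3\,[z^k]V_\infty S^{-\nu}+O(k^{\nu-1})+o(d^3)\,k^{\nu-2}.
\end{equation}

The function $V_\infty/(1-z)$ has the value $-2$ at $z=1$. For $\nu>1$,
lemma \ref{t2.1} therefore gives a $k_0$ with
\begin{equation}\label{6.3}
[z^k]V_\infty S^{-\nu}\leq-ck^{\nu-2}\qquad\text{for }k\geq k_0.
\end{equation}
By \eqref{6.2}, the coefficient $[z^k]V_fS^{-\nu}$ is negative for large $d$
and $k_0\leq k\leq cd^3$.

Finally let $\nu=3$. By \eqref{2.1},
\[
V_\infty S^{-3}=64+(18+4\gamma)S^{-1}=64+22S^{-1}-8z(S^{-1})'.
\]
For $k\geq1$ its $k$-th coefficient is $(22-8k)\,[z^k]S^{-1}$. The product
formula for $S$ shows $[z^k]S^{-1}\geq1$. Thus \eqref{6.3} holds with
$k_0=3$. \hfill$\qed$

\begin{thebibliography}{BKL2}

\bibitem[AC]{AC} N.~A'Campo: Le nombre de Lefschetz d'une monodromie.
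Indag. Math. {\bf 35} (1973), 113--118.

\bibitem[AS]{AS} P.~Almir\'on, M.~Schulze: Limit spectral distribution for
non-degenerate hypersurface singularities. C. R. Math. {\bf 360} (2022);
arXiv:2012.06360.

\bibitem[BKL1]{BKL1} E.~Becerra, L.~Katzarkov, E.~Lupercio: A counterexample
to Hertling's variance conjecture. arXiv:2612.09166.

\bibitem[BKL2]{BKL2} E.~Becerra, L.~Katzarkov, E.~Lupercio: The geometry of
spectral variance. arXiv:2612.15244.

\bibitem[Br]{Br} T.~Br\'elivet: The Hertling conjecture in dimension 2.
arXiv:math/0405489.

\bibitem[BH]{BH} T.~Br\'elivet, C.~Hertling: Bernoulli moments of spectral
numbers and Hodge numbers. J. Singul. {\bf 20} (2020); arXiv:math/0405501.
(Numbering as in the version of 2004.)

\bibitem[EF]{EF} D.~Eriksson, G.~Freixas i Montplet: The spectral genus of an
isolated hypersurface singularity and its relation to the Milnor number and
analytic torsion. Doc. Math. (2025); arXiv:2405.03450.

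\bibitem[He]{He} C.~Hertling: Frobenius manifolds and variance of the
spectral numbers. In: New developments in singularity theory, Kluwer 2001,
235--255.

\bibitem[KN]{KN} D.~Kerner, A.~N\'emethi: Durfee-type bound for some
non-degenerate complete intersection singularities. Math. Z. {\bf 285}
(2017).

\bibitem[Ko]{Ko} A.G.~Kouchnirenko: Poly\`edres de Newton et nombres de
Milnor. Invent. Math. {\bf 32} (1976), 1--31.

\bibitem[SM]{SM} M.~Saito: Exponents and Newton polyhedra of isolated
hypersurface singularities. Math. Ann. {\bf 281} (1988), 411--417.

\bibitem[SchS]{SchS} J.~Scherk, J.H.M.~Steenbrink: On the mixed Hodge
structure on the cohomology of the Milnor fibre. Math. Ann. {\bf 271}
(1985), 641--665.

\bibitem[St1]{St1} J.H.M.~Steenbrink: Mixed Hodge structure on the vanishing
cohomology. In: Real and complex singularities (Oslo 1976), Sijthoff and
Noordhoff 1977, 525--563.

\bibitem[St2]{St2} J.H.M.~Steenbrink: Semicontinuity of the singularity
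spectrum. Invent. Math. {\bf 79} (1985), 557--565.

\bibitem[VK]{VK} A.N.~Varchenko, A.G.~Khovanskii: Asymptotic behavior of
integrals over vanishing cycles and the Newton polyhedron. Dokl. Akad. Nauk
SSSR {\bf 283} (1985), 521--525.

\end{thebibliography}

\end{document}
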